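\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sn}{\mathbb{S}^{n-1}}
\newcommand{\sm}{\mathbb{S}^{m-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\delbar}{\overline{\nabla}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The chord log-Minkowski problem for $q>3/4$]{Regularity for the chord log-Minkowski problem in all dimensions for $q>3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
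For $0<q<1$, the chord Minkowski problem and its logarithmic version prescribe the ratio of a fractional mean curvature to the Gauss curvature. The nonlocal term is unbounded on a general convex body, so Caffarelli's theory does not apply directly. We prove that for $q>3/4$, in every dimension and without symmetry, a weak solution with positive $C^{k,\alpha}$ data and with the origin in its interior has a $C^{k+2,\alpha}$ boundary of positive curvature. This takes the regularity and existence theorems of Hu, Huang and Lu below $q=1$. The main tool is an interior $C^{1,1/2}$ estimate for a Monge-Amp\`ere equation whose right-hand side contains a fractional Laplacian of the solution.
\end{abstract}

\maketitle

\section{Introduction}

A Minkowski problem asks for a convex body that generates a given geometric measure. Weak solutions usually come from a variational argument, and it is a separate matter to decide whether they are as smooth as the data allow. For the surface area measure this was settled by Pogorelov \cite{P78}, Cheng-Yau \cite{CY76} and Caffarelli \cite{Ca90a,Ca90b,Ca91}. Jerison \cite{J96} treated the capacitary measure, whose density depends on the body in a nonlocal way.

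Integral geometry supplies another family of nonlocal measures. For $q>0$, the chord integral of a convex body $\Omega\subset\R^n$, $n\ge2$, is
\[
I_q(\Omega)=\int|\Omega\cap\ell|^q\dd\ell ,
\]
where $\dd\ell$ is the normalized Haar measure on lines. Lutwak-Xi-Yang-Zhang \cite{LXYZ} identified its differential as the chord measure
\[
F_q(\Omega,\eta)=\frac{2q}{\omega_n}\int_{\nu_\Omega^{-1}(\eta)}\widetilde V_{q-1}(\Omega,z)\dd\mathcal H^{n-1}(z),\qquad\text{Borel }\eta\subset\sn .
\]
Here $\omega_n$ is the volume of the unit ball, $\nu_\Omega$ is the Gauss map, and $\widetilde V_{q-1}(\Omega,z)$ is the dual quermassintegral with respect to $z$. With $h_\Omega$ the support function, the cone-chord measure is $\dd G_q=(n+q-1)^{-1}h_\Omega\dd F_q$. The \emph{chord Minkowski problem} prescribes $F_q$, and the \emph{chord log-Minkowski problem} prescribes $G_q$. For measures with a density, they are the cases $p=1$ and $p=0$ of
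\begin{equation}\label{main}
h^{1-p}\,\widetilde V_{q-1}(\Omega_h,\delbar h)\det(\nabla^2h+hI)=f\quad\text{on }\sn,
\end{equation}
where $\Omega_h$ is the body with support function $h$ and $\delbar h$ is its inverse Gauss map.

Weak solutions are available on both sides of the classical index $q=1$. The chord Minkowski problem was solved in \cite{LXYZ} for all $q>0$. Sufficient conditions for the even chord log-Minkowski problem were given in \cite{LXYZ} for $1\le q\le n+1$ and by Qin \cite{Q23} for $0<q<1$; see \cite{GXZ,XYZZ} for other values of $p$. Uniqueness in the chord Minkowski problem was recently obtained by Li-Wan-Zhang \cite{LWZ} for a range of $q\ge1$, and by Liu-Lu-Sun \cite{LLS} for a larger range that includes $0<q<1$.

The closest work on regularity is that of Hu-Huang-Lu \cite{HHL}. Their Theorem 1.1 states that, for $1\le q\le n+1$, an origin-symmetric body whose cone-chord measure has a positive $C^{k,\alpha}$ density is of class $C^{k+2,\alpha}$. They also constructed smooth even solutions for $q>3$ by a flow, which was adapted to other $p$ in \cite{HHLW}. These results concern $q\ge1$, where $\widetilde V_{q-1}$ is positive and H\"older continuous on the boundary of \emph{every} convex body.

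For $q=1-s<1$, the function $\widetilde V_{q-1}$ is a multiple of the fractional mean curvature, an operator of order $1+s$. To bound it one needs a $C^{1,\sigma}$ estimate of the boundary with $\sigma>s$. The $C^{1,\sigma}$ theory of the Monge-Amp\`ere equation requires control of the right-hand side in advance, and it then gives only a small exponent depending on the dimension and the data. We overcome this difficulty on an explicit interval of indices, which depends on neither.

\begin{theorem}\label{thm1}
Let $n\ge2$, $q>3/4$, $\alpha\in(0,1)$, and let $k\ge0$ be an integer. Let $\Omega\subset\R^n$ be a convex body containing the origin in its interior. If $G_q(\Omega,\cdot)$ has a positive density of class $C^{k,\alpha}(\sn)$, then $\partial\Omega$ is of class $C^{k+2,\alpha}$ and has positive Gauss curvature. The same holds with $G_q$ replaced by $h_\Omega^{1-p}F_q$ for any $p\in\R$.
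\end{theorem}

The condition on the origin is immaterial for $p=1$. For $p=0$ it is necessary for the conclusion, since by \eqref{main} the support function of a classical solution is positive.

\begin{corollary}\label{cor}
Let $n,q,k,\alpha$ be as above, and let $f\in C^{k,\alpha}(\sn)$ be positive.
\begin{itemize}
\item[(i)] If $f$ is even, then \eqref{main} with $p=0$ has an even, positive, uniformly convex solution $h\in C^{k+2,\alpha}(\sn)$.
\item[(ii)] If $\int_{\sn}vf(v)\dd v=0$, then \eqref{main} with $p=1$ has a uniformly convex solution $h\in C^{k+2,\alpha}(\sn)$.
\end{itemize}
These solutions are smooth when $f$ is smooth.
\end{corollary}

The new content is the range $3/4<q<1$. For $q\ge1$ the argument of \cite{HHL} applies, and we include that case only to have a single statement. We do not settle the range $0<q\le3/4$, and we do not claim that $3/4$ is optimal; see Remark \ref{rem}.

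Theorem \ref{thm1} rests on an estimate in a flat model. For a convex Lipschitz function $u$ on $\R^m$ and $0<s<1$, put
\begin{equation}\label{defL}
\begin{split}
\delta_x(w)&=\tfrac12\bigl(u(x+w)+u(x-w)\bigr)-u(x),\\
\cL u(x)&=\int_{\sm}\int_0^\infty\delta_x(te)\,t^{-2-s}\dd t\dd e,
\end{split}
\end{equation}
where $\dd e$ is the uniform probability measure. Thus $\cL$ is a positive multiple of $-(-\Delta)^{(1+s)/2}$.

\begin{theorem}\label{thm2}
Let $m\ge1$, $0<s<1/4$, $1\le\Lambda<2(1-2s)$ and $0<d\le1$. Let $u:\R^m\to\R$ be convex and $1$-Lipschitz, with $S=\{u<0\}$ nonempty and bounded. Suppose that in the $d$-neighborhood of $S$ the function $u$ is $C^2$ and satisfies
\begin{equation}\label{flat}
A_0+A_1\cL u\le\det D^2u\le\Lambda(A_0+A_1\cL u)
\end{equation}
for some constants $A_0>0$, $A_1\ge0$. Then
\[
|u(x)|^{3/2}\,\delta_x(w)\le C|w|^{3/2},\qquad x\in S,\ w\in\R^m,
\]
where $C$ depends only on $m,s,\Lambda,d$ and an upper bound for $\diam S$.
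\end{theorem}

In the linearization of \eqref{flat}, the local and nonlocal parts have opposite signs, so the usual comparison argument is unavailable. We apply the maximum principle instead to an average, over all directions, of the size of the smallest chord of the graph that passes at a given height above a given point. Concavity of $\log\det$ then gains a factor $2$, while the nonlocal term loses at most a factor $(1-2s)^{-1}$. Neither factor involves the dimension.

Several ingredients have earlier sources. Maximum principles for second differences of solutions of Monge-Amp\`ere equations were used by Caffarelli \cite{Ca00} and Kolesnikov \cite{K10}, and a three-point maximum principle for local equations with Dini data appears in Hung-Liu-Trudinger \cite{HLT}. The cutoff $|u|$ is Pogorelov's \cite{P78}. To reach the flat model we obtain strict convexity from a doubling property of the nonlocal term, as Jerison \cite{J96} did for capacity.

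Section \ref{sec2} collects the known results that we use. Theorem \ref{thm2} is proved in Section \ref{sec3}. In Section \ref{sec4} it is turned into an a priori estimate for convex bodies. Section \ref{sec5} contains the proofs of Theorem \ref{thm1} and Corollary \ref{cor}.

\section{Preliminaries}\label{sec2}

We refer to \cite{S14} for convex bodies and to \cite{G16} for the Monge-Amp\`ere equation. A convex body is of class $C^2_+$ if its boundary is $C^2$ and has positive Gauss curvature. For such a body with the origin in its interior, the support function and the radial function $\rho_\Omega$ belong to the same classes $C^{j,\sigma}$, $j\ge2$. We write $a\approx b$ if $a/b$ lies between two positive constants.

For $z\in\partial\Omega$, let $\rho_z(\theta)=\max\{t\ge0:z+t\theta\in\Omega\}$. Then
\[
\widetilde V_{q-1}(\Omega,z)=\frac1n\int_{\{\theta\in\sn:\,\rho_z(\theta)>0\}}\rho_z(\theta)^{q-1}\dd\theta .
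\]
When $q=1-s\in(0,1)$ we abbreviate this function to $H_\Omega(z)$. If $\Omega$ has a unique supporting half-space $T_z$ at $z$, polar coordinates give
\begin{equation}\label{Hint}
H_\Omega(z)=\frac sn\int_{T_z\setminus\Omega}|y-z|^{-n-s}\dd y .
\end{equation}
By \cite{LXYZ}, for every $q>0$,
\begin{equation}\label{ident}
\int_{\sn}v\dd F_q(\Omega,v)=0,\qquad\int_{\sn}h_\Omega\dd F_q(\Omega,\cdot)=(n+q-1)I_q(\Omega).
\end{equation}
We need three further results.

\begin{lemma}[Caffarelli \cite{Ca90a,Ca90b,Ca91}]\label{lemC}
Suppose that $B_{1/M}\subset\Omega\subset B_M$ and that the surface area measure of $\Omega$ has a density $g$ with $1/M\le g\le M$. Then $\|h_\Omega\|_{C^{1,\epsilon}}\le C$, where $\epsilon,C>0$ depend only on $n$ and $M$. If also $g\in C^{j,\sigma}$ with $j\ge0$ and $0<\sigma<1$, then $\Omega$ is of class $C^2_+$, and $\|h_\Omega\|_{C^{j+2,\sigma}}$ is bounded in terms of $n,M,j,\sigma$ and $\|g\|_{C^{j,\sigma}}$.
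\end{lemma}

\begin{lemma}[{Hu-Huang-Lu \cite[Theorem 1.4]{HHL}}]\label{lemH}
Let $j\ge1$, and let $\Omega$ contain the origin in its interior.
\begin{itemize}
\item[(i)] If $q=1-s\in(0,1)$ and $\rho_\Omega\in C^{j,\sigma}$ with $s<\sigma<1$, then $H_\Omega\in C^{j-1,\sigma'}(\partial\Omega)$ for $0<\sigma'<\sigma-s$. Its norm is bounded in terms of $n$, the exponents, $\|\rho_\Omega\|_{C^{j,\sigma}}$ and $1/\min\rho_\Omega$.
\item[(ii)] If $q\ge1$ and $\rho_\Omega\in C^{j,1}$, then $\widetilde V_{q-1}(\Omega,\cdot)\in C^{j,\epsilon}(\partial\Omega)$ for some $\epsilon>0$.
\end{itemize}
\end{lemma}

\begin{lemma}[{Liu-Lu-Sun \cite[Theorem 1.1 and its application to uniqueness]{LLS}}]\label{lemU}
Let $0<q<1$. Two convex bodies with the same chord measure $F_q$ are translates of each other.
\end{lemma}

Lemma \ref{lemU} is used only to identify a given weak solution with the classical one that we construct.

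\section{Interior estimate for the nonlocal equation}\label{sec3}

In this section $u$ satisfies the hypotheses of Theorem \ref{thm2}. In particular $D^2u>0$ in the $d$-neighborhood of $S$. We write $(u^{ij})=(D^2u)^{-1}$ and sum over repeated indices.

\subsection{Chords in a fixed direction}

For $x\in S$, $e\in\sm$ and $a,b>0$, the chord of the graph over $[x-be,x+ae]$ passes above $(x,u(x))$ at height
\[
g_e(x,a,b)=\frac{b\,u(x+ae)+a\,u(x-be)}{a+b}-u(x)\le\frac{2ab}{a+b}\le\sqrt{ab}.
\]
For $0<\tau\le1$ define
\[
R_e(x,\tau)=\min\Bigl\{\tfrac12\sqrt{d\tau},\ \inf\bigl\{\sqrt{ab}:g_e(x,a,b)\ge\tau\bigr\}\Bigr\}\ge\tfrac12d\tau .
\]
We call $e$ \emph{active} at $(x,\tau)$ if $R_e(x,\tau)<\frac12\sqrt{d\tau}$. If $g_e(x,a,b)\ge\tau$ and $ab\le d\tau/4$, then
\begin{equation}\label{compact}
a+b\le d/2,\qquad\min\{a,b\}\ge\tau/2 .
\end{equation}
Hence $R_e(x,\tau)$ is lower semicontinuous in $(e,x,\tau)$. For active $e$ the infimum is attained, and a minimizing chord lies over the region where \eqref{flat} holds.

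\begin{lemma}\label{lemchord}
Let $e$ be active at $(x_0,\tau_0)\in S\times(0,1)$, with minimizing pair $(a,b)$. Let $Y$ be the random point equal to $x_0+ae$ with probability $b/(a+b)$ and to $x_0-be$ otherwise. Then $\E Y=x_0$ and $\E u(Y)=u(x_0)+\tau_0$. Moreover, near $(x_0,\tau_0)$ there is a $C^2$ function $r(x,\tau)\ge R_e(x,\tau)$ such that, at $(x_0,\tau_0)$,
\[
r=R_e,\qquad r_\tau>0,\qquad\beta:=-\frac{r\,r_{\tau\tau}}{r_\tau^2}>0,
\]
and
\begin{gather}
u^{ij}r_{ij}\le r_\tau\Bigl(\log\beta-\E\log\frac{\det D^2u(Y)}{\det D^2u(x_0)}\Bigr),\label{key}\\
\int_0^\infty\bigl(\delta_{x_0}(te)-\tau_0\bigr)_+t^{-2-s}\dd t\ge\frac{r^{-s}}{s(1+s)\,r_\tau}.\label{wedge}
\end{gather}
\end{lemma}

\begin{proof}
Put $R=\sqrt{ab}$, $\ell=(a+b)/2$ and $\xi=(a-b)/2$, so that $\ell^2-\xi^2=R^2$. For $r,\eta>0$ let
\[
G(x,r,\eta)=g_e(x,r\eta,r/\eta).
\]
This function is convex in $r$ and tends to $0$ as $r\to0$. By minimality, $G=\tau_0$ and $G_\eta=0$ at $(x_0,R,\eta_0)$, where $\eta_0=a/R$. In particular the assertions about $Y$ hold.

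\emph{Step 1: a tangent parabola.} Let
\[
\varphi(t)=u(x_0+te),\qquad Q=\frac{\varphi'(a)-\varphi'(-b)}{a+b}>0 .
\]
Let $P$ be the quadratic polynomial with $P''=Q$ that agrees with $\varphi$ at $a$ and $-b$, and let $\psi=\varphi-P$. Then $\psi'(a)=\psi'(-b)$, and for all $t$ and all $a',b'>0$,
\begin{equation}\label{gpsi}
g_e(x_0+te,a',b')=\frac{b'\psi(t+a')+a'\psi(t-b')}{a'+b'}-\psi(t)+\frac Q2a'b' .
\end{equation}
It follows that $0=\eta_0G_\eta=\frac{2ab}{a+b}\psi'(a)$. Thus both $\psi$ and $\psi'$ vanish at $a$ and $-b$. Consequently
\[
G_r(x_0,R,\eta_0)=QR,\qquad\tau_0=P(0)-\varphi(0)+\tfrac12QR^2 .
\]

\emph{Step 2: the function $r$.} Let $\eta(x,\tau)$ be an affine function with value $\eta_0$ at $(x_0,\tau_0)$. The implicit function theorem gives a $C^2$ solution $r(x,\tau)$ of
\begin{equation}\label{implicit}
G\bigl(x,r(x,\tau),\eta(x,\tau)\bigr)=\tau,\qquad r(x_0,\tau_0)=R .
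\end{equation}
Clearly $r\ge R_e$. From now on all derivatives are evaluated at $(x_0,\tau_0)$. Since $G_\eta=0$, the first derivatives of $r$ do not depend on the choice of $\eta$, and
\[
r_\tau=\frac1{QR}.
\]

Write $\kappa_0=u_{ee}(x_0)$ and $\bar\kappa=\E u_{ee}(Y)$. Complete $w_1=e/\sqrt{\kappa_0}$ to a basis $w_1,\dots,w_m$ that is orthonormal for $D^2u(x_0)$. We take $\partial_{w_i}\eta=0$ for $i\ge2$. For $x=x_0+te$, the chord in \eqref{implicit} has endpoints at the parameters $t+r\eta$ and $t-r/\eta$. We choose $\partial_e\eta$ and $\partial_\tau\eta$ so that their midpoint is stationary in $t$ and in $\tau$. This is possible because $\eta-1/\eta$ has positive derivative.

\emph{Step 3: derivatives in $\tau$ and along $e$.} Let a dot denote either $\partial_\tau$, in which case we put $\sigma=0$, or $\partial_e$, in which case we put $\sigma=1$. The two endpoints have opposite velocities, say $c$ and $-c$. So $a'=r\eta$ and $b'=r/\eta$ have velocities $c-\sigma$ and $c+\sigma$, and $r^2=a'b'$ gives
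\[
R\dot r=c\ell+\sigma\xi,\qquad\dot r^2-c^2+\sigma^2=\frac{(c\xi+\sigma\ell)^2}{R^2}.
\]
Differentiate \eqref{implicit} twice, using \eqref{gpsi} and the vanishing of $\psi,\psi'$ at the endpoints. We get
\[
0=(\bar\kappa-Q)c^2+\sigma^2(Q-\kappa_0)+Q(\dot r^2+R\ddot r),
\]
that is,
\begin{equation}\label{second}
-\frac{\ddot r}{r_\tau}=\bar\kappa c^2+\frac Q{R^2}(c\xi+\sigma\ell)^2-\sigma^2\kappa_0 .
\end{equation}
For $\sigma=0$ we have $c=Rr_\tau/\ell$, and \eqref{second} yields
\[
\beta=\frac{\bar\kappa R^2+Q\xi^2}{Q\ell^2}>0 .
\]
For $\sigma=1$, the Cauchy-Schwarz inequality gives, whatever the value of $c$,
\[
\bar\kappa c^2+\frac Q{R^2}(c\xi+\ell)^2\ge\frac{\ell^2}{\xi^2/\bar\kappa+R^2/Q}=\frac{\bar\kappa}\beta .
\]
Using $t-1\ge\log t$ and Jensen's inequality, we conclude that
\begin{equation}\label{along}
-\frac{r_{w_1w_1}}{r_\tau}\ge\frac{\bar\kappa}{\beta\kappa_0}-1\ge-\log\beta+\E\log u_{w_1w_1}(Y).
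\end{equation}

\emph{Step 4: the remaining directions.} Write $Y=x_0+RZe$. Along $w_i$, $i\ge2$, the function $\eta$ is constant, and \eqref{implicit} reads $\E u(x+rZe)-u(x)=\tau_0$. With $w_i'=w_i+r_{w_i}Ze$, two differentiations give
\begin{equation}\label{across}
-\frac{r_{w_iw_i}}{r_\tau}=\E u_{w_i'w_i'}(Y)-1\ge\E\log u_{w_i'w_i'}(Y)\qquad(\text{no summation}).
\end{equation}
For each value of $Y$, the basis $w_1,w_2',\dots,w_m'$ has the same determinant as $w_1,\dots,w_m$. By Hadamard's inequality,
\[
u_{w_1w_1}(Y)\prod_{i\ge2}u_{w_i'w_i'}(Y)\ge\frac{\det D^2u(Y)}{\det D^2u(x_0)} .
\]
Adding \eqref{along} and the inequalities \eqref{across} proves \eqref{key}.

\emph{Step 5: proof of \eqref{wedge}.} The convex function $\varphi$ lies above its tangent lines at $a$ and $-b$, which are also tangent to $P$. Hence
\[
\varphi(t)\ge P(t)-\tfrac Q2(t-a)^2,\qquad\varphi(-t)\ge P(-t)-\tfrac Q2(t-b)^2 .
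\]
Averaging and using the formula for $\tau_0$ in Step 1, we find
\[
\delta_{x_0}(te)-\tau_0\ge\tfrac Q2\bigl(t^2-R^2-(t-\ell)^2-\xi^2\bigr)=Q\ell(t-\ell).
\]
The integral in \eqref{wedge} is therefore at least $Q\ell^{1-s}/(s(1+s))$. Since $\ell\ge R$ and $QR=1/r_\tau$, the lemma follows.
\end{proof}

\subsection{The nonlocal term at the ends of a chord}

To use \eqref{key} we must compare the right-hand side of the equation at $Y$ and at $x_0$. Convexity alone provides such a comparison.

\begin{lemma}\label{lemharnack}
Let $x_0,\tau_0,Y$ be as in Lemma \ref{lemchord}, and put
\[
\cF=\int_{\sm}\int_0^\infty\bigl(\delta_{x_0}(te')-\tau_0\bigr)_+t^{-2-s}\dd t\dd e' .
\]
Then $0<\cF\le\cL u(x_0)$, and
\[
-\E\log\frac{\det D^2u(Y)}{\det D^2u(x_0)}\le\log\frac{\Lambda\,\cL u(x_0)}{\cF}.
\]
\end{lemma}

\begin{proof}
Positivity of $\cF$ follows from \eqref{wedge} and continuity, and $\cF\le\cL u(x_0)$ is clear. Let $W=A_0+A_1\cL u$, and consider the positive random variable
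\[
\lambda=\frac{W(Y)^{-1/s}}{\E\,W(Y)^{-1/s}} .
\]
Since $\E\lambda=1$, we have $x_0\pm w=\E(Y\pm\lambda w)$. By convexity,
\[
\delta_{x_0}(w)-\tau_0\le\E\,\delta_Y(\lambda w),\qquad w\in\R^m .
\]
The right-hand side is nonnegative, so integration gives $\cF\le\E[\lambda^{1+s}\cL u(Y)]$. Also $\E\lambda^{1+s}\ge1$. Therefore
\[
\frac{\cF}{\cL u(x_0)}W(x_0)\le A_0+A_1\cF\le\E\bigl[\lambda^{1+s}W(Y)\bigr]=\bigl(\E\,W(Y)^{-1/s}\bigr)^{-s}.
\]
By Jensen's inequality the last quantity is at most $\exp\E\log W(Y)$. It remains to apply \eqref{flat}.
\end{proof}

\subsection{The maximum principle}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $c$ and $C$ denote positive constants with the dependence stated in the theorem. Put $\zeta=-u$, so that $0<\zeta\le\diam S$ in $S$, and define
\[
N(x,\tau)=\int_{\sm}R_e(x,\tau)^{-1-s}\dd e,\qquad\cR=N^{-\frac1{1+s}},\qquad\mu=\inf_{S\times(0,1]}\frac{\cR}{\zeta\tau^{2/3}} .
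\]
We shall prove that $\mu\ge c$.

The function $\cR$ is lower semicontinuous by Fatou's lemma. Since $u$ is $C^2$, \eqref{compact} shows that $\cR\ge c_u\sqrt\tau$ for some $c_u>0$ depending on $u$. So the quotient tends to infinity as $\tau\to0$ or $\zeta\to0$. Hence $\mu$ is positive and is attained at some $(x_0,\tau_0)\in S\times(0,1]$.

Because $\Lambda<2(1-2s)$, we can fix $\varepsilon\in(0,1/2)$, depending only on $m,s,\Lambda$, such that
\begin{equation}\label{eps}
\frac23\log\Bigl[\frac\Lambda2\Bigl(1+\frac{6s}{(1-2s)(3-4\varepsilon)}\Bigr)\Bigr]<-m\varepsilon .
\end{equation}
If $\tau_0=1$ or $\tau_0\ge\varepsilon\zeta(x_0)$, the bound $\cR\ge d\tau/2$ gives $\mu\ge c$. If $\cR(x_0,\tau_0)\ge\frac\varepsilon2\sqrt{d\tau_0}$, then again $\mu\ge c$. It suffices to exclude the remaining case,
\begin{equation}\label{case}
\tau_0<1,\qquad\tau_0<\varepsilon\zeta(x_0),\qquad\cR(x_0,\tau_0)<\tfrac\varepsilon2\sqrt{d\tau_0}.
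\end{equation}

Write $N_0=N(x_0,\tau_0)$, and let $\langle\cdot\rangle$ denote integration with respect to the probability measure $N_0^{-1}R_e(x_0,\tau_0)^{-1-s}\dd e$. By \eqref{case}, the inactive directions have mass at most $\varepsilon^{1+s}\le\varepsilon$.

\emph{Step 1: conditions at the minimum.} For each active $e$ select a minimizing pair measurably, for instance the one with least $a$, and let $r_e$ be the function of Lemma \ref{lemchord}. Its construction depends continuously on $(e,a,b)$ in the compact set defined by $G=\tau_0$, $G_\eta=0$ and $ab\le d\tau_0/4$. So the $r_e$ are defined on a common neighborhood of $(x_0,\tau_0)$ and are uniformly bounded in $C^2$. For inactive $e$ take $r_e=\frac12\sqrt{d\tau}$. At $(x_0,\tau_0)$ put
\[
\gamma_e=\frac{\tau_0\,\partial_\tau r_e}{r_e}>0,\qquad\beta_e=-\frac{r_e\,\partial_\tau^2r_e}{(\partial_\tau r_e)^2}>0 .
\]
For inactive $e$ these numbers are $\gamma_e=1/2$ and $\beta_e=1$.

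The $C^2$ function $\bar r=(\int r_e^{-1-s}\dd e)^{-1/(1+s)}$ satisfies $\bar r\ge\cR\ge\mu\zeta\tau^{2/3}$, with equality at $(x_0,\tau_0)$. At that point, for differentiation in any direction of the $(x,\tau)$-space,
\[
\frac{\bar r'}{\bar r}=\Bigl\langle\frac{r'}r\Bigr\rangle,\qquad
\frac{\bar r''}{\bar r}=\Bigl\langle\frac{r''}r\Bigr\rangle-(2+s)\Bigl\langle\Bigl(\frac{r'}r-\frac{\bar r'}{\bar r}\Bigr)^2\Bigr\rangle\le\Bigl\langle\frac{r''}r\Bigr\rangle .
\]
Comparing with the derivatives of $\zeta\tau^{2/3}$, and using $u^{ij}\zeta_{ij}=-m$, we obtain
\begin{equation}\label{conds}
\langle\gamma\rangle=\frac23,\qquad\langle\beta\gamma^2\rangle\le\frac29,\qquad\tau_0\Bigl\langle\frac{u^{ij}r_{ij}}r\Bigr\rangle\ge-\frac{m\tau_0}{\zeta(x_0)}\ge-m\varepsilon .
\end{equation}

\emph{Step 2: the gain from the determinant.} Lemmas \ref{lemchord} and \ref{lemharnack} give, for active $e$,
\[
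\tau_0\frac{u^{ij}(r_e)_{ij}}{r_e}\le\gamma_e\log(2\beta_e)+\gamma_e\log\frac{\Lambda\,\cL u(x_0)}{2\cF}.
\]
This also holds for inactive $e$, where the left side is zero and the right side is nonnegative. Next,
\[
\gamma\log(2\beta)=\gamma\log(3\beta\gamma)+\gamma\log\frac2{3\gamma}\le3\beta\gamma^2+\frac23-2\gamma ,
\]
so $\langle\gamma\log(2\beta)\rangle\le0$ by \eqref{conds}. Therefore
\begin{equation}\label{gain}
-m\varepsilon\le\frac23\log\frac{\Lambda\,\cL u(x_0)}{2\cF}.
\end{equation}

\emph{Step 3: the loss from the nonlocal term.} Since $\delta_x(te)=g_e(x,t,t)$,
\begin{equation}\label{sym}
t>0,\quad\delta_x(te)\ge\tau\quad\Longrightarrow\quad t\ge R_e(x,\tau).
\end{equation}
By minimality, $N(x_0,\tau)\le N_0(\tau/\tau_0)^{-2(1+s)/3}$. The layer-cake formula now gives
\begin{align*}
\cL u(x_0)-\cF&=\int_{\sm}\int_0^\infty\min\{\delta_{x_0}(te),\tau_0\}\,t^{-2-s}\dd t\dd e\\
&\le\frac1{1+s}\int_0^{\tau_0}N(x_0,\tau)\dd\tau\le\frac{3\tau_0N_0}{(1+s)(1-2s)} .
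\end{align*}
On the other hand, integrate \eqref{wedge} over the active directions. As $\langle1/\gamma\rangle\ge1/\langle\gamma\rangle=3/2$, we get
\[
\cF\ge\frac{\tau_0N_0}{s(1+s)}\bigl(\langle1/\gamma\rangle-2\varepsilon\bigr)\ge\frac{(3-4\varepsilon)\tau_0N_0}{2s(1+s)} .
\]
Hence
\[
\frac{\cL u(x_0)}{\cF}\le1+\frac{6s}{(1-2s)(3-4\varepsilon)} .
\]
Together with \eqref{gain}, this contradicts \eqref{eps}. Thus $\mu\ge c$.

\emph{Step 4: conclusion.} Fix $x\in S$ and $\tau\in(0,1]$. Let $\|\cdot\|$ be the seminorm whose unit ball is the symmetric convex set $\{w:\delta_x(w)\le\tau\}$. By \eqref{sym}, $\|e\|\le1/R_e(x,\tau)$. If $e_0$ maximizes $\|\cdot\|$ on $\sm$, then $\|e\|\ge\|e_0\|\,|e\cdot e_0|$. It follows that
\[
\|e_0\|\le\frac C{\cR(x,\tau)}\le\frac C{\zeta(x)\tau^{2/3}} .
\]
So $\delta_x(w)\le\tau$ whenever $|w|\le c\zeta(x)\tau^{2/3}$. This is the required estimate for $|w|\le c\zeta(x)$. For larger $w$ it follows from $\delta_x(w)\le|w|$.
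\end{proof}

\begin{remark}\label{rem}
If $\tau^{2/3}$ is replaced by $\tau^{1/(1+\sigma)}$ with $s<\sigma<1$, the gain in Step 2 becomes $1/\sigma$ and the loss in Step 3 becomes $\sigma/(\sigma-s)$. The argument then requires $s<\sigma-\sigma^2$. So $\sigma=1/2$ is the best choice, and $s<1/4$ is the limit of this method.
\end{remark}

\section{Uniform estimates for convex bodies}\label{sec4}

In this section $q=1-s\in(0,1)$, $m=n-1$, and $f$ is a fixed positive continuous function on $\sn$. Let $\mathcal K$ be the set of convex bodies $\Omega$ of class $C^2_+$, with centroid at the origin, whose support function satisfies
\begin{equation}\label{homotopy}
\bigl(1-t+tH_\Omega(\delbar h)\bigr)\det(\nabla^2h+hI)=f
\end{equation}
for some $t\in[0,1]$. Our aim is a uniform $C^{1,1/2}$ bound on $\mathcal K$.

\subsection{The $C^0$ estimate}

\begin{lemma}\label{lemC0}
There is $C=C(n,s,f)$ such that $B_{1/C}\subset\Omega\subset B_C$ for all $\Omega\in\mathcal K$.
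\end{lemma}

\begin{proof}
Let $\varrho,D,A,V$ be the inradius, diameter, surface area and volume of $\Omega$, and put $b=1-t+t\varrho^{-s}$. By John's lemma, $\Omega$ lies in a slab of width $2n\varrho$, say with unit normal $\theta_0$. Then $\rho_z(\theta)\le2n\varrho/|\theta\cdot\theta_0|$, so $H_\Omega\ge c\varrho^{-s}$. Integrating \eqref{homotopy} gives $Ab\le C$.

We have $V\le\varrho A$. H\"older's inequality and the formulas of Cauchy and Crofton give $I_q\le CA^sV^q\le CA\varrho^{1-s}$. Multiply \eqref{homotopy} by $h$, integrate, and use \eqref{ident}:
\[
cD\le\int_{\sn}hf\le C\bigl((1-t)V+tI_q\bigr)\le C\varrho Ab .
\]
Since $D\ge2\varrho$, it follows that $D\approx\varrho$ and $Ab\approx1$. Hence $(1-t)\varrho^{n-1}+t\varrho^{n-1-s}\approx1$, and so $\varrho\approx1$. The lemma follows because the centroid is at the origin.
\end{proof}

\subsection{A doubling property}

For a bounded convex set $S$, let $\frac12S$ be its dilate by $\frac12$ about its centroid.

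\begin{lemma}\label{lemdoubling}
Let $u$ be convex and Lipschitz on $\R^m$, let $l$ be affine, and suppose that $S=\{u<l\}$ is nonempty and bounded. Then
\[
\int_S\cL u\dd x\le C(m,s)\,|S|\,\cL u(y)\qquad\text{for every }y\in\tfrac12S .
\]
\end{lemma}

\begin{proof}
We may assume that $l=0$ and that the centroid of $S$ is the origin, so that $S-S\subset(m+1)S$. Let $\|\cdot\|$ be the norm with open unit ball $S-S$, and let $\min u=u(x_*)=-\tau$. The point $y+(y-x_*)/(2m+2)$ belongs to $S$, so convexity gives $u(y)\le-\tau/(2m+3)$. If $\|w\|\ge1$, then $y\pm w\notin S$, and hence $\delta_y(w)\ge\tau/(2m+3)$.

Write $x\in S$ as $x=\lambda y+(1-\lambda)x'$ with $x'\in\partial S$ and $\lambda=\lambda(x)\in(0,1]$. Then $u(x\pm w)\le\lambda u(y\pm w/\lambda)$. Since $\delta_y(w)\le\lambda\delta_y(w/\lambda)$, we obtain
\begin{equation}\label{depth}
\delta_x(w)\le\lambda\delta_y(w/\lambda)+\tau\le C\lambda\delta_y(w/\lambda),\qquad\|w\|\ge1 .
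\end{equation}
Put $\Psi(w)=\int_0^1\lambda\delta_y(w/\lambda)\dd\lambda\ge\delta_y(w)$. For $x$ uniformly distributed in $S$, the variable $\lambda(x)$ has density $m(1-\lambda)^{m-1}\le m$. Thus
\begin{equation}\label{large}
\int_S\delta_x(w)\dd x\le C|S|\,\Psi(w),\qquad\|w\|\ge1 .
\end{equation}

Now let $\|w\|=1$ and $0<r\le1$. A line $x(t)=x_1+tw$ that meets $S$ does so in a parameter interval $J$ of length at most $1$. Let $M$ be the mass that the second derivative of $t\mapsto u(x(t))$ gives to $J+[-1,1]$. The function $t\mapsto\delta_{x(t)}(rw)$ is the convolution of that second derivative with $\frac12(r-|t|)_+$, and likewise with $3$ in place of $r$. Therefore
\[
\int_J\delta_{x(t)}(rw)\dd t\le\tfrac12r^2M\le r^2\inf_{t\in J}\delta_{x(t)}(3w).
\]
We bound the infimum by \eqref{depth} at a point of the line where $\lambda$ is largest. For a line chosen uniformly in the projection $S|w^\perp$, this largest value has density $(m-1)(1-\lambda)^{m-2}$ if $m\ge2$, and it equals $1$ if $m=1$. Moreover $|w|\,\mathcal H^{m-1}(S|w^\perp)\le m|S|$, because $\overline S$ contains a translate of $[0,w]$. Fubini's theorem gives
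\begin{equation}\label{small}
\int_S\delta_x(rw)\dd x\le Cr^2|S|\,\Psi(3w).
\end{equation}

Since $\Psi(rw)$ is nondecreasing in $r$ and $s<1$, \eqref{large} and \eqref{small} imply
\[
\int_S\cL u\dd x\le C|S|\int_{\sm}\int_0^\infty\Psi(te)\,t^{-2-s}\dd t\dd e=\frac{C|S|}{1-s}\,\cL u(y).\qedhere
\]
\end{proof}

\subsection{Limits of solutions}

Let $\Omega_j\in\mathcal K$, with parameters $t_j$, converge to a convex body $\Omega$, and let $z_0\in\partial\Omega$. Choose orthonormal coordinates $\R^n=\R^m\times\R$ with origin $z_0$ such that the positive vertical axis meets the interior of $\Omega$. There is $y_0>0$ such that, for all small $d>0$, the disc $\overline B_{2d}\times\{y_0\}$ lies in the interior of $\Omega$, and of $\Omega_j$ for large $j$.

Over $B_d$, the lower boundaries of $\Omega_j$ and $\Omega$ are graphs of convex functions $u_j$ and $u$. We have $u_j\to u$ uniformly, and $M_j=\sup_{B_d}|Du_j|$ is bounded. Extend $u_j$ to $\R^m$ as the supremum of its tangent affine functions at points of $B_d$. The extension is convex and $M_j$-Lipschitz, and its epigraph $E_j$ contains $\Omega_j$.

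Let $x\in B_{d/2}$ and $z=(x,u_j(x))$. In \eqref{Hint}, split $T_z\setminus\Omega_j$ into $T_z\setminus E_j$ and $E_j\setminus\Omega_j$. The integral over the first set is
\[
\int_{\R^m}\int_{Du_j(x)\cdot w}^{u_j(x+w)-u_j(x)}(|w|^2+y^2)^{-\frac{n+s}2}\dd y\dd w ,
\]
and $|y|\le M_j|w|$ on the domain of integration. Thus \eqref{homotopy} becomes
\begin{equation}\label{graph}
\det D^2u_j=\frac{(1+|Du_j|^2)^{\frac{n+1}2}}{f(\nu_{\Omega_j}(z))}\bigl(1-t_j+t_jP_j+c_{n,s}t_j\vartheta_j\cL u_j\bigr)\quad\text{in }B_{d/2},
\end{equation}
where $c_{n,s}>0$ and
\[
(1+M_j^2)^{-\frac{n+s}2}\le\vartheta_j(x)\le1,\qquad P_j(x)=\frac sn\int_{E_j\setminus\Omega_j}|y-z|^{-n-s}\dd y .
\]
The set $E_j\setminus\Omega_j$ is disjoint from $B_d\times(-\infty,y_0)$, so it stays a fixed distance from $z$. It also contains $B_d\times(C,\infty)$. Hence $P_j\approx1$ and $P_j$ is Lipschitz in $B_{d/2}$, uniformly in $j$.

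\begin{lemma}\label{lemstrict}
The limit $\Omega$ is strictly convex and has a $C^1$ boundary.
\end{lemma}

\begin{proof}
We follow Caffarelli's argument for doubling measures \cite{Ca90a,Ca91}. In any of the above charts, \eqref{graph} gives $\det D^2u_j\approx1+t_j\cL u_j$ in $B_{d/2}$. By Lemma \ref{lemdoubling},
\[
\int_S\det D^2u_j\le C\int_{\frac12S}\det D^2u_j
\]
for every nonempty $S=\{u_j<l\}\Subset B_{d/2}$ with $l$ affine. This inequality is affine invariant. Normalize $S$ so that its centroid is $0$ and $B_1\subset S\subset B_{C(m)}$, and put $\tau=\max(l-u_j)$. Then $|D(u_j-l)|\le2\tau$ on $\frac12S$, so $\int_S\det D^2u_j\le C\tau^m$. Aleksandrov's maximum principle yields $l-u_j\le C\tau\dist(\cdot,\partial S)^{1/m}$. Return to the original coordinates and let $j\to\infty$. For every nonempty $S=\{u<l\}\Subset B_{d/2}$, every $x\in S$ and every nonzero linear function $\xi$, we get
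\begin{equation}\label{alex}
\frac{(l-u)(x)}{\max_S(l-u)}\le C\left(\frac{\sup_S\xi-\xi(x)}{\sup_S\xi-\inf_S\xi}\right)^{1/m}.
\end{equation}

Suppose that a supporting hyperplane meets $\Omega$ in more than one point. Take for $z_0$ an exposed point of the intersection. After subtracting a linear function, $u\ge0$, the set $Z=\{u=0\}$ is not a singleton, and some linear $\xi$ is negative on $Z\setminus\{0\}$. Fix $\sigma>0$ so small that $Z\cap\{\xi\ge-\sigma\}\subset B_{d/4}$ and $Z$ meets $\{\xi=-\sigma\}$. Let $l=\epsilon(\xi+\sigma)$. As $\epsilon\to0^+$, we have $S\Subset B_{d/2}$, $\inf_S\xi=-\sigma$ and $\sup_S\xi\to0$. At $x=0$, the left side of \eqref{alex} tends to $1$ and the right side tends to $0$. So $\Omega$ is strictly convex.

Suppose next that $u$ is not differentiable at $0$ in the chart at some $z_0$. After subtracting a linear function, there are a unit vector $e$ and a linear $\xi$ with $\xi(e)>0$ such that $u\ge\max\{\xi,0\}$ and $u(-re)=o(r)$ as $r\to0^+$. Put
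\[
\sigma=2r\xi(e),\qquad\epsilon=4u(-re)/\sigma,\qquad l=\epsilon(\xi+\sigma).
\]
As $r\to0^+$ we have $\epsilon\to0$. By strict convexity $\epsilon>0$ and $S$ shrinks to $\{0\}$. Since $-re\in S$, we have $\inf_S\xi\le-\sigma/2$, whereas $\sup_S\xi\le\epsilon\sigma/(1-\epsilon)$. The maximum of $l-u$ is attained at $0$. This again contradicts \eqref{alex}.
\end{proof}

\begin{lemma}\label{lemapriori}
If $s<1/4$, then $\sup_{\Omega\in\mathcal K}\|\rho_\Omega\|_{C^{1,1/2}(\sn)}<\infty$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lemC0} and Blaschke's selection theorem, there is a sequence $\Omega_j\to\Omega$ as above along which the norms tend to infinity. Fix $\Lambda$ with $1<\Lambda<2(1-2s)$ and a point $z_0\in\partial\Omega$. By Lemma \ref{lemstrict} we may take the inner normal at $z_0$ as vertical direction. Then $u>0$ on $B_d\setminus\{0\}$, and $\limsup_jM_j\to0$ as $d\to0$.

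First choose $d$ so small that, for large $j$, we have $M_j\le1$, and both $\vartheta_j$ and the first factor in \eqref{graph} vary by a factor of at most $\Lambda^{1/2}$ in $B_{d/2}$. Then choose $d'<\min\{1,d/4\}$ so that $P_j$ varies by a factor of at most $\Lambda^{1/2}$ in $B_{2d'}$. By \eqref{graph}, $u_j$ satisfies \eqref{flat} in $B_{2d'}$, with constants $A_0>0$ and $A_1\ge0$ depending on $j$.

Let $0<\sigma<\min_{\partial B_{d'}}u$. For large $j$, the set $\{u_j<\sigma\}$ is contained in $B_{d'}$, and $u_j\le\sigma/2$ on a fixed neighborhood of $0$. Theorem \ref{thm2}, applied to $u_j-\sigma$, gives
\[
0\le u_j(x+w)-u_j(x)-Du_j(x)\cdot w\le C|w|^{3/2}
\]
for $x$ in this neighborhood and all $w$, with $C$ independent of $j$. So the $u_j$ are bounded in $C^{1,1/2}$ near $0$. Covering $\partial\Omega$ by finitely many such charts, we find that the Gauss maps of the $\Omega_j$ are uniformly $\frac12$-H\"older for large $j$. With Lemma \ref{lemC0}, this bounds $\rho_{\Omega_j}$ in $C^{1,1/2}$, a contradiction.
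\end{proof}

\section{Classical solutions and regularity of weak solutions}\label{sec5}

We first solve the chord Minkowski problem in the class $C^2_+$.

\begin{lemma}\label{lemexist}
Let $3/4<q<1$, and let $f\in C^\alpha(\sn)$ be positive with $\int_{\sn}vf\dd v=0$. Then \eqref{homotopy} with $t=1$ is satisfied by a convex body of class $C^2_+$.
\end{lemma}

\begin{proof}
Let $\sigma=\min\{\alpha,1/4\}$ and $\phi\in C^\sigma(\sn)$. As in \cite{CW00}, we restore the closing condition by an exponential factor. The function $\xi\mapsto\int fe^{\xi\cdot v-\phi}\dd v$ is strictly convex and coercive on $\R^n$. Hence there is a unique $\xi=\xi(\phi)$ with
\[
\int_{\sn}v\,f(v)e^{\xi\cdot v-\phi(v)}\dd v=0 .
\]
It is continuous in $\phi$ and bounded on bounded sets. By Minkowski's theorem, there is a unique convex body $\Omega_\phi$ with centroid at the origin whose surface area measure has density $fe^{\xi\cdot v-\phi}$. Let $h_\phi$ be its support function, and define
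\[
T(\phi,t)=\log\bigl(1-t+tH_{\Omega_\phi}(\delbar h_\phi)\bigr),\qquad0\le t\le1 .
\]

Let $\phi$ range over a bounded set. The proof of Lemma \ref{lemC0} with $t=0$ and Lemma \ref{lemC} show that $h_\phi$ is bounded in $C^{2,\sigma}$, with principal curvatures between two positive constants. By Lemma \ref{lemH}(i), $T(\phi,t)$ is bounded in $C^{1/2}(\sn)$, which embeds compactly in $C^\sigma(\sn)$. If $\phi_i\to\phi$, uniqueness in Minkowski's theorem gives $h_{\phi_i}\to h_\phi$ in $C^2$. On all these bodies $\rho_z(\theta)\ge c|\theta\cdot\nu(z)|$ for inward directions $\theta$, so dominated convergence gives $T(\phi_i,t_i)\to T(\phi,t)$ pointwise when $t_i\to t$. By compactness the convergence holds in $C^\sigma$. Thus $T$ is continuous and compact, and $T(\cdot,0)=0$.

Suppose that $\phi=T(\phi,t)$. Then $\Omega_\phi$ satisfies \eqref{homotopy} with right-hand side $fe^{\xi\cdot v}$. The surface area measure and the chord measure both have zero first moment, so $\int vfe^{\xi\cdot v}\dd v=0$. By the hypothesis on $f$ and strict convexity in $\xi$, this forces $\xi=0$. Hence $\Omega_\phi\in\mathcal K$.

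By Lemmas \ref{lemC0}, \ref{lemapriori} and \ref{lemH}(i), we have $H_{\Omega_\phi}\approx1$ and $\|H_{\Omega_\phi}\|_{C^{1/4}}\le C$, uniformly over all such $(\phi,t)$. The first part of Lemma \ref{lemC} bounds $h_\phi$ in some $C^{1,\epsilon}$. The density $fe^{-\phi}$ is then bounded in a H\"older space, and the second part bounds $h_\phi$ in $C^2$. Therefore $\|\phi\|_{C^{1/4}}\le C$. The Leray-Schauder theorem \cite[Theorem 11.6]{GT} provides a fixed point of $T(\cdot,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $h=h_\Omega$ and $h^{1-p}\dd F_q(\Omega,\cdot)=\frac{2q}{\omega_n}f\dd v$, with $f\in C^{k,\alpha}$ positive. We first show that $\Omega$ is of class $C^2_+$.

Let $3/4<q<1$. Since $h$ is positive and Lipschitz, $fh^{p-1}$ is a positive $C^\alpha$ function. By \eqref{ident} it has zero first moment. Lemma \ref{lemexist} gives a body of class $C^2_+$ with the same chord measure as $\Omega$. By Lemma \ref{lemU}, this body is a translate of $\Omega$.

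For $q\ge1$ we argue as in \cite{HHL}. The function $\widetilde V_{q-1}(\Omega,\cdot)$ equals a positive constant almost everywhere on $\partial\Omega$ if $q=1$. If $q>1$, it is a positive multiple of the Riesz potential $\int_\Omega|y-z|^{q-1-n}\dd y$, which is positive and H\"older continuous. So the surface area measure has a density between two positive constants, and $h\in C^{1,\epsilon}$ by Lemma \ref{lemC}. The density is then H\"older continuous, and Lemma \ref{lemC} shows that $\Omega$ is of class $C^2_+$.

In both cases
\[
\det(\nabla^2h+hI)=fh^{p-1}/U,\qquad U=\widetilde V_{q-1}(\Omega,\delbar h)>0 .
\]
For $j\ge2$ and $q>3/4$, Lemma \ref{lemH} gives
\[
h\in C^j\ \Longrightarrow\ U\in C^{j-2,1/2},\qquad h\in C^{j,1/2}\ \Longrightarrow\ U\in C^{j-1,\epsilon}\ \text{ for some }\epsilon>0 .
\]
If $h\in C^j$ with $2\le j\le k+1$, these implications and Lemma \ref{lemC} give first $h\in C^{j,1/2}$ and then $h\in C^{j+1}$. Hence $h\in C^{k+2}$. The first implication now gives $h\in C^{k+2,\min\{\alpha,1/2\}}$. If $\alpha>1/2$, the second gives $U\in C^{k+1}$, and so $h\in C^{k+2,\alpha}$.
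\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm1} it is enough to have weak solutions. For (ii) they are provided by \cite{LXYZ}. For (i) we recall the variational argument of \cite{LXYZ,Q23}, which for a positive bounded density works for all $q>0$.

Minimize $\int f\log h_\Omega\dd v$ among origin-symmetric convex bodies with $I_q(\Omega)=1$. For each such body there is a unit vector $v_0$ with $h_\Omega(v)\ge\frac12\diam(\Omega)|v\cdot v_0|$. Since $\log|v\cdot v_0|$ is integrable, a minimizing sequence is bounded. On bounded families $I_q(\Omega)\le C|\Omega|^{\min\{q,1\}}$, so a subsequence converges to a minimizer $\Omega$ with nonempty interior. Apply the variational formula of \cite{LXYZ} to the Wulff shapes of $h_\Omega e^{\epsilon g}$, with $g$ even and continuous. It shows that $G_q(\Omega,\cdot)$ is a positive multiple of $f\dd v$. As $G_q$ is homogeneous of degree $n+q-1>0$, a dilate of $\Omega$ is a weak solution.
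\end{proof}

\end{document}
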